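\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{\textsc{Theorem}}
\newtheorem{cor}[thm]{\textsc{Corollary}}
\newtheorem{lem}[thm]{\textsc{Lemma}}
\newtheorem{prop}[thm]{\textsc{Proposition}}
\theoremstyle{remark}
\newtheorem*{remark}{\textsc{Remark}}

\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Bb}{\mathrm{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{$q$-Independence of the Bichon--De Rijdt--Vaes Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F\in\mathrm{GL}_m(\mathbb C)$, $m\geq3$, satisfy $F\bar F=\pm1$, and let $\Bb(F)$ be the $C^*$-algebra on which Bichon, De Rijdt and Vaes constructed an ergodic action of quantum $\SU(2)$ with large multiplicities. We prove that $\Bb(F)$ is the Cuntz algebra $\Oo_{m-1}$, whatever $F$ and $q$ are. An equivariant form of the result shows that the associated von Neumann algebra is an injective factor of type III, whose subtype we compute, and that the boundary of the dual of $\mathrm O_F^+$ is a simple AF algebra depending only on $m$.
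\end{abstract}

\section{\textsc{Introduction}}

In 1981, H{\o}egh-Krohn, Landstad and St{\o}rmer~\cite{hls} proved that an ergodic action of a compact group has a tracial invariant state, and that no irreducible representation occurs in it with multiplicity greater than its dimension. Wassermann~\cite{was} later showed that $\SU(2)$ acts ergodically only on algebras of type I. Compact quantum groups behave differently. Wang~\cite{wang} found ergodic actions of the universal quantum groups on Cuntz algebras and on type III factors, and in 2006 Bichon, De Rijdt and Vaes~\cite{brv} discovered that the bound on multiplicities already fails for quantum $\SU(2)$. To each $F\in\mathrm{GL}_m(\mathbb C)$ with $F\bar F=\pm1$ they attached a $C^*$-algebra $\Bb(F)$ carrying an ergodic action of $\SU_{\mp q}(2)$, where $q+q^{-1}=\Tr F^*F$, in which the two-dimensional representation has multiplicity $m$. These are all the ergodic actions of full quantum multiplicity. The algebras are given by generators and relations, and~\cite{brv} leaves open the problem of understanding them and their von Neumann completions.

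The same algebras have since appeared in other places. The part of $\Bb(F)$ fixed by the maximal torus is the Vaes--Vergnioux boundary~\cite{vv} of the dual of the free orthogonal quantum group $\mathrm O_F^+$, which is also its Martin boundary~\cite{vvv}. The $K$-theory of ergodic actions of quantum $\SU(2)$ was studied by De Commer and Yamashita~\cite{dy}. Extending work of Arici and Kaad~\cite{ak}, Habbestad and Neshveyev~\cite{hn1,hn2} realized $\Bb(F)$ as the Toeplitz algebra of a Temperley--Lieb subproduct system modulo the compact operators, and proved that these Toeplitz algebras are nuclear and $KK$-equivalent to $\mathbb C$. Arici, Gerontogiannis and Neshveyev~\cite{agn} established $KK$-duality for the quotients. As far as we know, the isomorphism class of $\Bb(F)$ for $m\geq3$, and even its simplicity, has remained open.

For $m=2$ we have $\Bb(F)\cong C(\SU_{\mp q}(2))$, which is independent of $q\in(0,1)$~\cite{wor} and is a graph algebra~\cite{hs}. Independence of $q$ was extended to $\SU(3)$ by Nagy~\cite{nagy} and to all compact semisimple groups by Giselsson~\cite{gis}. Here we study independence of $q$ in a setting which is far from type I. We prove a rigidity theorem for Toeplitz algebras of quadratic subproduct systems (Theorem~\ref{main}) and deduce that, for $m\geq 3$,
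\[
\Bb(F)\cong\Oo_{m-1}.
\]
The corresponding Toeplitz algebra is the Cuntz--Toeplitz algebra on $m-1$ generators, a counterpart of Kuzmin's theorem~\cite{kuz} on the $q$-commutation relations. The boundary is a simple AF algebra, and the von Neumann completion of $\Bb(F)$ is the injective type III factor whose subtype is determined by the eigenvalues of $qF^*F$. This solves the problem for all the actions of quantum $\SU(2)$ constructed in~\cite{brv}. That paper also defines algebras linking two non-coamenable quantum groups, and we make no claim about those.

The rest of this section explains the method and proves three lifting lemmas. Section~2 introduces the algebras and states the results we quote. Section~3 contains the estimates and the inductive construction, and Section~4 the main theorem with its consequences.

\subsection{\textsc{Outline of the Proof}}

We first recall the scheme of~\cite{gis}. To each element $w$ of the Weyl group belongs an algebra of operators on a Hilbert space $\Hh_w$. By induction on the length of $w$, one constructs a continuous cocycle of inner automorphisms of $\mathcal B(\Hh_w)$ which changes the parameter. The automorphisms already attached to the elements covered by $w$ remove the dependence on the parameter except in one layer, and a lifting lemma for continuous paths deals with that layer. No formula for the isomorphism is needed.

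We take from this scheme the induction on length, which here runs over the poset of finite intervals of integers. A space of quadratic relations determines, for each interval $I$, a projection $p_I$ acting on the tensor factors of $(\mathbb C^m)^{\otimes n}$ labelled by $I$. When the relations move along a path, so does $p_I$. The interval $[1,n]$ covers $[1,n-1]$ and $[2,n]$. We combine the generators of the inner automorphisms attached to these two intervals, and lift what remains of the motion of $p_{[1,n]}$ by adding a correction $d_n$.

Unlike in~\cite{gis}, the induction does not stop, so we must pass to a limit. Nagy's lifting lemma, which is used there, concerns type I algebras and gives no estimates. We use Lemma~\ref{lift1}, and prove that the two covered intervals account for all but an exponentially small part of the motion, so that $\sum_n n\|d_n\|<\infty$. After conjugation by the resulting unitaries, the generators of the Toeplitz algebra satisfy a differential equation which cannot change the $C^*$-algebra they generate (Lemma~\ref{lift2}). We then follow a path to the crystal limit $q=0$, where the relation is a monomial and the quotient by the compact operators is a Cuntz--Krieger algebra. The construction respects all symmetries of the path. These include the modular group of the invariant state, which gives access to the von Neumann algebra.

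\begin{remark}
The range of $p_I$ is the ground state space of a spin chain with a spectral gap. The principle that such spaces can be transported by a generator with rapidly decaying local terms is due to Hastings and Wen~\cite{hw} and to Bachmann, Michalakis, Nachtergaele and Sims~\cite{bmns}. Proposition~\ref{ladder} is a version of that principle, proved here by induction over intervals.
\end{remark}

\subsection{\textsc{Lifting Results}}

All paths are parametrized by $[0,1]$, and a dot denotes the derivative. For $D'=0$, the first lemma is Kato's parallel transport~\cite{kato}.

\begin{lem}\label{lift1}
Let $p$ be a smooth path of projections and $D'$ a smooth path of skew-adjoint operators on a finite-dimensional Hilbert space. Put
\[
y=(1-p)(\dot p-D')p,\qquad D=D'+y-y^*.
\]
Then $Dp=\dot pp+pD'p$. The solutions of $\partial_sU^{s,t}=D(s)U^{s,t}$, $U^{t,t}=1$, are unitary and satisfy
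\[
U^{r,s}U^{s,t}=U^{r,t},\qquad U^{s,t}p(t)=p(s)U^{s,t}.
\]
\end{lem}
\begin{proof}
Differentiating $p^2=p$ gives $\dot p=\dot pp+p\dot p$ and $p\dot pp=0$. Since $yp=y$ and $y^*p=0$, we obtain $Dp=\dot pp+pD'p$. Adding the adjoint of this identity gives $[D,p]=\dot p$. Hence $(U^{s,t})^*p(s)U^{s,t}$ is constant in $s$. Unitarity follows from $D^*=-D$, and the cocycle identity from uniqueness of solutions.
\end{proof}

Let $\Hh=\mathbb C^m$, with orthonormal basis $\xi_1,\dots,\xi_m$. We regard a row $R=(R_1,\dots,R_m)$ of operators on a Hilbert space $\mathcal H$ as an operator $\Hh\otimes\mathcal H\to\mathcal H$. For a word $\alpha=i_1\cdots i_k$, write $R_\alpha=R_{i_1}\cdots R_{i_k}$ and $\xi_\alpha=\xi_{i_1}\otimes\cdots\otimes\xi_{i_k}$. Let $R^{(k)}:\Hh^{\otimes k}\otimes\mathcal H\to\mathcal H$ be the row $(R_\alpha)_{|\alpha|=k}$.

\begin{lem}\label{lift2}
Let $d_k:[0,1]\to\mathcal B(\Hh^{\otimes k})$, $k\geq2$, be continuous, with
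\[
\Lambda:=\sum_{k\geq2}2k\sup_t\|d_k(t)\|<\infty .
\]
For a row contraction $R$, put
\[
\Phi_t(R)=\sum_{k\geq2}(1_{\Hh}\otimes R^{(k-1)})(d_k(t)\otimes1)(R^{(k)})^*.
\]
Suppose that $R(t)$, $t\in[0,1]$, are row contractions and that, for every $\psi$ in a dense subspace of $\mathcal H$, the function $R(t)^*\psi$ is continuously differentiable with derivative $\Phi_t(R(t))\psi$. Then $R$ is Lipschitz in norm, and the unital $C^*$-algebra generated by the entries of $R(t)$ does not depend on $t$.
\end{lem}
\begin{proof}
We have $R^{(k)}=R(1\otimes R^{(k-1)})$. Thus, for row contractions $R$ and $R'$, we get $\|R^{(k)}\|\leq1$ and $\|R^{(k)}-R'^{(k)}\|\leq k\|R-R'\|$. Consequently
\[
\|\Phi_t(R)\|\leq\Lambda,\qquad \|\Phi_t(R)-\Phi_t(R')\|\leq\Lambda\|R-R'\|.
\]
The first inequality shows that $R(t)$ is Lipschitz. Hence $t\mapsto\Phi_t(R(t))$ is norm-continuous, and
\begin{equation}\label{integral}
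R(t)^*=R(t_0)^*+\int_{t_0}^t\Phi_r(R(r))\,dr
\end{equation}
holds in norm.

Fix $t_0$, let $\mathcal A$ be the unital $C^*$-algebra generated by the entries of $R(t_0)$, and let $\rho(t)$ be the distance from $R(t)$ to the rows with entries in $\mathcal A$. If $Y$ is such a row, then $Y'=Y/\max(1,\|Y\|)$ is a row contraction with $\|R(r)-Y'\|\leq2\|R(r)-Y\|$, and $\Phi_r(Y')$ has entries in $\mathcal A$. So the distance from $\Phi_r(R(r))$ to the columns with entries in $\mathcal A$ is at most $2\Lambda\rho(r)$. By~\eqref{integral},
\[
\rho(t)\leq2\Lambda\Big|\int_{t_0}^t\rho(r)\,dr\Big|,
\]
and Gronwall's inequality gives $\rho=0$. Thus the entries of every $R(t)$ lie in $\mathcal A$. Since $t_0$ was arbitrary, the algebras coincide.
\end{proof}

The last lemma lifts an isomorphism through the compact operators $\K$. We write $\mathcal E_n$ for the Cuntz--Toeplitz algebra, generated by the left creation operators on the full Fock space of $\mathbb C^n$.

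\begin{lem}\label{lift3}
Let $\mathcal H$ be separable and let $\Tt\subseteq\mathcal B(\mathcal H)$ be a $C^*$-algebra containing $1$ and $\K$, with $\Tt/\K\cong\Oo_n$, $2\leq n<\infty$. If a rank one projection $\pi$ satisfies $[\pi]=(1-n)[1]$ in $K_0(\Tt)$, then $\Tt\cong\mathcal E_n$.
\end{lem}
\begin{proof}
Lift the generators of $\Oo_n$ to a row $V:\mathcal H^n\to\mathcal H$ with entries in $\Tt$. This operator is unitary modulo the compacts, so we may replace it by the partial isometry in its polar decomposition. From $[V^*V]=[VV^*]$ we get $(n-1)[1]=\ind(V)[\pi]$, that is, $(\ind(V)+1)[\pi]=0$. As $K_1(\Oo_n)=0$, the map $K_0(\K)\to K_0(\Tt)$ is injective. Therefore $\ind(V)=-1$.

By~\cite{pp,ps} (see also~\cite[Section~V.6]{dav}), two unital embeddings of $\Oo_n$ into the Calkin algebra with the same index are conjugate by the image of a unitary operator. The embedding defined by $\mathcal E_n$ also has index $-1$, and the unitary carries $\Tt$ onto $\mathcal E_n$.
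\end{proof}

\section{\textsc{Preliminaries}}

Our references for this section are~\cite{ss} for subproduct systems, \cite{brv,hn1} for the algebras $\Bb(F)$, and~\cite{ck} for Cuntz--Krieger algebras.

\subsection{\textsc{The Algebras $\Tt_e$ and $\Oo_e$}}

Let $e$ be an orthogonal projection on $\Hh\otimes\Hh$. On $\Hh^{\otimes n}$, let $e_j$ be the copy of $e$ acting on the factors $j$ and $j+1$. We call
\[
c(e)=\|e_1e_2\|,
\]
computed on $\Hh^{\otimes3}$, the \emph{overlap} of $e$.

For an interval $I=[a,b]\subseteq[1,n]$ of integers, let $|I|$ be its number of points and let $p_I$ be the projection onto $\bigcap_{a\leq j<b}\ker e_j$. We put $p_I=1$ if $|I|\leq1$, and $p_k=p_{[1,k]}$. The operator $p_I$ acts only on the factors in $I$, and $p_I\leq p_J$ when $J\subseteq I$.

Let $\F=\bigoplus_{n\geq0}\Hh^{\otimes n}$, with creation operators $L_i\psi=\xi_i\otimes\psi$. Let $p=\bigoplus_np_n$ and $\F_e=p\F$. The subspace $\F_e$ is invariant under each $L_i^*$. Hence the operators $S_i=pL_i|_{\F_e}$ satisfy
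\begin{equation}\label{compress}
S_i^*=L_i^*|_{\F_e},\qquad S_\alpha S_\beta^*=pL_\alpha L_\beta^*|_{\F_e}.
\end{equation}
The \emph{Toeplitz algebra} $\Tt_e$ is the unital $C^*$-algebra they generate. The operator $\pi=1-\sum_iS_iS_i^*$ is the projection onto $\Hh^{\otimes0}$, which is a cyclic subspace. Therefore $\K\subseteq\Tt_e$, and we put $\Oo_e=\Tt_e/\K$.

If $g\in\mathrm U(m)$ and $g\otimes g$ commutes with $e$, then conjugation by $\bigoplus_ng^{\otimes n}$ defines automorphisms of $\Tt_e$ and $\Oo_e$. The scalar matrices give the \emph{gauge action} of $\mathbb T$.

\subsection{\textsc{The Algebra $\Bb(F)$}}

Write $i'=m+1-i$. A \emph{Temperley--Lieb vector} is a vector
\begin{equation}\label{tl}
\zeta=\sum_{i=1}^ma_i\,\xi_i\otimes\xi_{i'},\qquad |a_ia_{i'}|=1.
\end{equation}
Up to scaling and a unitary change of basis, these are the relations that define the subproduct systems of~\cite{hn1,hn2}. When $e$ is the projection onto $\mathbb C\zeta$, we write $\Tt_\zeta$ and $\Oo_\zeta$ for $\Tt_e$ and $\Oo_e$. Define $q\in(0,1]$ by $q+q^{-1}=\sum_i|a_i|^2$. This sum is at least $m$. The operator $(\zeta^*\otimes1)(1\otimes\zeta)$ on $\Hh$ sends $\xi_k$ to $\bar a_ka_{k'}\xi_k$, and so is unitary. Thus
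\begin{equation}\label{overlap}
c(e)=\|\zeta\|^{-2}\leq1/m.
\end{equation}
The compact abelian group of diagonal matrices
\[
\mathrm T=\{z\in\mathbb T^m: z_iz_{i'}\text{ does not depend on }i\}
\]
preserves $\mathbb C\zeta$ and contains the scalars. It acts on $\Tt_\zeta$ and $\Oo_\zeta$ by $S_i\mapsto z_iS_i$.

Now let $F\in\mathrm{GL}_m(\mathbb C)$ satisfy $F\bar F=\varepsilon1$, $\varepsilon=\pm1$, and let $q+q^{-1}=\Tr F^*F$ with $q\in(0,1]$. The algebra $\Bb(F)$ is the universal unital $C^*$-algebra generated by the entries of a unitary $2\times m$ matrix $u$ such that
\[
uF=\begin{pmatrix}0&q^{-1/2}\\ \varepsilon q^{1/2}&0\end{pmatrix}\bar u,\qquad\text{where }\bar u=(u_{ij}^*).
\]
Replacing $F$ by $gFg^{t}$ with $g$ unitary does not change the algebra. We may therefore assume that $F\xi_i=a_i\xi_{i'}$ with $a_i\bar a_{i'}=\varepsilon$; see~\cite{brv,hn1}. The numbers $a_i$ define a vector $\zeta$ as in~\eqref{tl}, and the $|a_i|^2$ are the eigenvalues of $F^*F$. If $x_j=u_{1j}$, then $u_{2j}=q^{1/2}\bar a_jx_{j'}^*$, and unitarity gives in particular
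\begin{equation}\label{relations}
\sum_ix_ix_i^*=1,\qquad x_i^*x_j+q\,a_i\bar a_j\,x_{i'}x_{j'}^*=\delta_{ij}1.
\end{equation}

\begin{thm}[\cite{brv} for (i) and (ii), \cite{hn1} for (iii)]\label{known}
\
\begin{enumerate}
\item[(i)] The quantum groups $\SU_{-\varepsilon q}(2)$ and $\mathrm O_F^+$ act ergodically on $\Bb(F)$, by multiplying $u$ on the left and on the right, respectively, by their fundamental unitary representations, which are irreducible. The two actions have the same unique invariant state $\omega$.
\item[(ii)] There is a one-parameter automorphism group $\sigma$ of $\Bb(F)$, preserving the span of the entries of $u$, for which $\omega$ satisfies the KMS condition $\omega(xy)=\omega(y\sigma_{-\ii}(x))$. The state $\omega$ is faithful.
\item[(iii)] The map $x_i\mapsto S_i+\K$ extends to an isomorphism $\Bb(F)\to\Oo_\zeta$. The fixed point algebra $\Bb(F)^{\mathbb T}$ of the gauge action is the boundary algebra of the dual of $\mathrm O_F^+$ defined in~\cite{vv}.
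\end{enumerate}
\end{thm}

The modular group is known explicitly. We include the computation to fix the conventions.

\begin{lem}\label{modular}
Put $\lambda_i=q|a_i|^2$. Then $\sigma_t(x_i)=\lambda_i^{\ii t}x_i$, so $\sigma$ is the restriction of the action of $\mathrm T$ to a one-parameter subgroup. If $m\geq3$, then $\lambda_i<1$ for all $i$.
\end{lem}
\begin{proof}
By invariance, the matrix $(\omega(x_i^*x_j))$ commutes with the fundamental representation of $\mathrm O_F^+$, so it equals $\kappa1$ for a scalar $\kappa$. The second relation in~\eqref{relations} gives $\omega(x_ix_j^*)=\delta_{ij}(1-\kappa)|a_i|^2/q$, and then the first gives $\kappa=(1+q^2)^{-1}$. Hence
\[
\omega(x_ix_j^*)=\lambda_i\,\omega(x_j^*x_i).
\]
The gauge action comes from the maximal torus of $\SU_{-\varepsilon q}(2)$. It therefore preserves $\omega$ and commutes with $\sigma$, so $\sigma$ preserves the span of the $x_i$. The KMS condition now gives $\sigma_{-\ii}(x_i)=\lambda_ix_i$. Since $\lambda_i\lambda_{i'}=q^2$, we have $(\lambda_i^{\ii t})_i\in\mathrm T$. Finally, if $m\geq3$, then $|a_i|^2+|a_i|^{-2}<q+q^{-1}$, whence $|a_i|^2<q^{-1}$.
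\end{proof}

\subsection{\textsc{The Crystal Limit}}

Let $m\geq3$, and let $A$ be the $m\times m$ matrix with $A_{1m}=0$ and all other entries equal to $1$. All entries of $A^2$ are positive. The Cuntz--Krieger algebra $\Oo_A$ is generated by partial isometries $w_1,\dots,w_m$ subject to
\[
\sum_jw_jw_j^*=1,\qquad w_i^*w_i=\sum_jA_{ij}w_jw_j^*,
\]
and $\mathrm T$ acts on it by $w_i\mapsto z_iw_i$. Call a word \emph{allowed} if the letter $1$ is never immediately followed by $m$. We use the following facts.

\begin{thm}\label{ckfacts}
\
\begin{enumerate}
\item[(i)] \emph{(\cite{ck})} The algebra $\Oo_A$ is simple. Its gauge-invariant part is the simple AF algebra $\Oo_A^{\mathbb T}=\overline{\bigcup_n\mathcal A_n}$. Here $\mathcal A_n$ is a direct sum of $m$ matrix algebras, and the $j$th has matrix units $w_\alpha w_jw_j^*w_\beta^*$, where $|\alpha|=|\beta|=n$ and the words $\alpha j$, $\beta j$ are allowed.
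\item[(ii)] \emph{(\cite{cuntz,ror})} The group $K_0(\Oo_A)$ has generators $g_i=[w_iw_i^*]$ and defining relations $g_i=\sum_jA_{ij}g_j$. Simple Cuntz--Krieger algebras are classified by the pair $(K_0,[1])$.
\item[(iii)] \emph{(\cite{oka})} Let $0<\lambda_i<1$, and let $\phi$ be a state on $\Oo_A$ satisfying the KMS condition above for the group $w_i\mapsto\lambda_i^{\ii t}w_i$. Let $G\subseteq(0,\infty)$ be the closed subgroup generated by the products $\lambda_{i_1}\cdots\lambda_{i_k}$ for which $i_1\cdots i_ki_1$ is allowed. Then $\pi_\phi(\Oo_A)''$ is the injective factor of type $\mathrm{III}_\lambda$ if $G=\lambda^{\mathbb Z}$ with $0<\lambda<1$, and of type $\mathrm{III}_1$ if $G=(0,\infty)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{crystal}
Let $m\geq3$ and let $e^0$ be the projection onto $\mathbb C(\xi_1\otimes\xi_m)$. Then $\Oo_{e^0}$ is $\mathrm T$-equivariantly isomorphic to $\Oo_A$. Moreover, $\Oo_A\cong\Oo_{m-1}$ and $\Tt_{e^0}\cong\mathcal E_{m-1}$.
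\end{lem}
\begin{proof}
The vectors $\xi_\alpha$ with $\alpha$ allowed form an orthonormal basis of $\F_{e^0}$. Thus $S_2,\dots,S_m$ are isometries and $S_1^*S_1=1-S_mS_m^*$. Modulo $\K$, the $S_i$ satisfy the relations of $\Oo_A$, and simplicity gives the first assertion.

In $K_0(\Oo_A)$ we have $[1]=\sum_jg_j$. The relations say that $g_i=[1]$ for $i\neq1$ and that $g_1=[1]-g_m=0$. So the group is generated by $[1]$, with the single relation $[1]=(m-1)[1]$. This is also the invariant of $\Oo_{m-1}$, and Theorem~\ref{ckfacts}(ii) applies.

In $K_0(\Tt_{e^0})$ we likewise have $[S_1S_1^*]=0$ and $[S_iS_i^*]=[1]$ for $i\neq1$. Hence $[\pi]=(2-m)[1]$, and Lemma~\ref{lift3} applies with $n=m-1$.
\end{proof}

\section{\textsc{Properties of the Projections $p_I$}}

\subsection{\textsc{Overlapping Intervals}}

In this subsection $0<\theta<1$ and $c=c(e)\leq\theta/2$. For Jones--Wenzl projections, an estimate of the following kind appears in~\cite{vv}. The proof below turns Wenzl's recursion~\cite{wenzl} into an inequality.

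\begin{lem}\label{decay}
If $J$ and $K$ are intervals with $J\cap K\neq\emptyset$, then
\[
\|p_Jp_K-p_{J\cup K}\|\leq\frac{\theta^{|J\cap K|}}{1-\theta}.
\]
\end{lem}
\begin{proof}
The left side vanishes if one interval contains the other. After translating and possibly taking adjoints, we may assume that $J=[1,b]$ and $K=[a,N]$ with $1\leq a\leq b<N$. On $\Hh^{\otimes N}$, consider the projections $f_n=p_n-p_{n+1}$, where $f_0=0$. We claim that
\begin{equation}\label{wenzl}
\|e_nf_{n-1}\|^2\leq2c^2,\qquad f_n\leq2p_ne_np_n\qquad(1\leq n<N).
\end{equation}

The first inequality is trivial for $n=1$. Suppose it holds for $n$. Since $e_n$ commutes with $p_{n-1}$, the operator $g=e_np_{n-1}$ is a projection. Put $x=p_ne_n=p_ng$. Then
\[
x^*x=g-gf_{n-1}g\geq(1-2c^2)g\geq g/2 .
\]
As $x=xg$, the nonzero spectrum of $x^*x$ lies in $[1/2,1]$. The same holds for $xx^*=p_ne_np_n$, whose support projection is $f_n$. This proves the second inequality for $n$. If $n+1<N$, then $e_{n+1}$ commutes with $p_n$, and so
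\[
\|e_{n+1}f_n\|^2\leq2\|e_{n+1}p_ne_n\|^2=2\|p_ne_{n+1}e_n\|^2\leq2c^2.
\]
This proves~\eqref{wenzl} by induction.

Let $\psi=p_K\psi$ and $a\leq n<N$. Then $e_np_{n-1}\psi=p_{n-1}e_n\psi=0$, so $e_np_n\psi=-e_nf_{n-1}\psi$. By~\eqref{wenzl},
\[
\|f_n\psi\|\leq\sqrt2\,\|e_nf_{n-1}\psi\|\leq2c\|f_{n-1}\psi\|\leq\theta\|f_{n-1}\psi\|.
\]
Hence $\|f_n\psi\|\leq\theta^{n-a+1}\|\psi\|$. It remains to sum these bounds, using
\[
p_Jp_K-p_{J\cup K}=\sum_{n=b}^{N-1}f_np_K,\qquad |J\cap K|=b-a+1.\qedhere
\]
\end{proof}

The next argument is standard for spin chains; see~\cite{fnw}.

\begin{lem}\label{gap}
For $I=[a,b]$, the spectrum of $h_I=\sum_{a\leq j<b}e_j$ is contained in $\{0\}\cup[1-\theta,\infty)$, and $p_I$ is the projection onto $\ker h_I$.
\end{lem}
\begin{proof}
We have $|\langle e_j\psi,e_{j+1}\psi\rangle|\leq c\|e_j\psi\|\|e_{j+1}\psi\|$, and therefore
\[
e_je_{j+1}+e_{j+1}e_j\geq-c(e_j+e_{j+1}).
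\]
Also $e_je_k\geq0$ when $|j-k|\geq2$. Expanding the square gives $h_I^2\geq(1-2c)h_I$, which proves the first assertion. The second holds because every $e_j$ is positive.
\end{proof}

\subsection{\textsc{Smooth Deformations}}

Let $e(t)$ be a smooth path of projections on $\Hh\otimes\Hh$ with $c(e(t))<1/2$ for all $t$. By compactness there is $\theta\in(0,1)$ with $c(e(t))\leq\theta/2$ for all $t$. The letter $C$ denotes constants which depend only on the path and on $\theta$. We usually omit $t$ from the notation.

\begin{lem}\label{derivative}
Each $p_I$ is smooth, and $\|\dot p_I\|\leq C|I|$. If $J\cap K\neq\emptyset$, then
\[
\|\dot p_Jp_K+p_J\dot p_K-\dot p_{J\cup K}\|\leq C|J\cup K|^2\,\theta^{|J\cap K|/2}.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{gap},
\[
p_I=\frac1{2\pi\ii}\oint_{|z|=(1-\theta)/2}(z-h_I)^{-1}\,dz,
\]
and the resolvent has norm at most $2/(1-\theta)$ on the contour. Both $\|\dot h_I\|$ and $\|\ddot h_I\|$ are at most $C|I|$. Differentiating under the integral shows that $p_I$ is smooth, with $\|\dot p_I\|\leq C|I|$ and $\|\ddot p_I\|\leq C|I|^2$.

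Put $E=p_Jp_K-p_{J\cup K}$. Then $\|\ddot E\|\leq C|J\cup K|^2$. If $0<\eta\leq1/2$, one of the points $t\pm\eta$ lies in $[0,1]$, and Taylor's formula gives
\[
\|\dot E(t)\|\leq\frac2\eta\sup\|E\|+\frac\eta2\sup\|\ddot E\|.
\]
Take $\eta=\frac12\theta^{|J\cap K|/2}$ and apply Lemma~\ref{decay}.
\end{proof}

We come to the inductive construction. Given operators $d_n\in\mathcal B(\Hh^{\otimes n})$, $n\geq2$, let $d_J$ be the copy of $d_{|J|}$ acting on the factors in the interval $J$, and put
\[
D_I=\sum_{J\subseteq I,\ |J|\geq2}d_J ,
\]
where the sum runs over subintervals.

\begin{prop}\label{ladder}
There are smooth paths of skew-adjoint operators $d_n\in\mathcal B(\Hh^{\otimes n})$, $n\geq2$, with the following properties.
\begin{enumerate}
\item[(i)] The unitaries $U_n^{s,t}$ on $\Hh^{\otimes n}$ defined by $\partial_sU_n^{s,t}=D_{[1,n]}(s)U_n^{s,t}$ and $U_n^{t,t}=1$ satisfy $U_n^{s,t}p_n(t)=p_n(s)U_n^{s,t}$.
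\item[(ii)] If $g\in\mathrm U(m)$ and $g\otimes g$ commutes with every $e(t)$, then $g^{\otimes n}$ commutes with $d_n$ and with $U_n^{s,t}$.
\item[(iii)] $\|d_n\|\leq Cn^2\theta^{n/4}$.
\end{enumerate}
\end{prop}
\begin{proof}
We construct $d_n$ by induction on $n$, in such a way that
\begin{equation}\label{hyp}
D_Jp_J=\dot p_Jp_J
\end{equation}
for every interval $J$. Both sides vanish if $|J|\leq1$.

Let $I=[1,n]$, $n\geq2$, and assume~\eqref{hyp} for all shorter intervals. Put
\[
I_-=[1,n-1],\qquad I_+=[2,n],\qquad I_0=I_-\cap I_+.
\]
Every proper subinterval of $I$ lies in $I_-$ or in $I_+$. So the sum of the terms of $D_I$ which are already defined is
\[
D'=D_{I_-}+D_{I_+}-D_{I_0}.
\]
For $J\subsetneq I$ we have $p_I=p_Jp_I$. Hence $D_Jp_I=\dot p_Jp_I$ by~\eqref{hyp}, and $p_I\dot p_Jp_I=0$ because $p_J\dot p_Jp_J=0$. In particular, $p_ID'p_I=0$. Apply Lemma~\ref{lift1} to $p_I$ and $D'$. The correction is $d_n=y_n-y_n^*$, where
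\begin{equation}\label{yn}
y_n=(\dot p_I-\dot p_{I_-}-\dot p_{I_+}+\dot p_{I_0})\,p_I .
\end{equation}
The lemma gives both~\eqref{hyp} for $I$ and assertion (i). Assertion (ii) follows from~\eqref{yn}, since $g^{\otimes n}$ commutes with every $p_J(t)$.

For (iii) we may assume $n\geq4$. Split $I$ into $J=[1,k]$ and $K=[k+1,n]$, where $k=\lfloor n/2\rfloor$. We use the three decompositions
\[
I=I_-\cup I_+,\qquad I_+=I_0\cup K,\qquad I_-=I_0\cup J.
\]
In each of them, the intersection of the two pieces is nonempty and has at least $n/2-2$ points. Write $X\approx Y$ if $\|X-Y\|\leq Cn^2\theta^{n/4}$.

Lemma~\ref{derivative}, applied to the first decomposition, gives
\[
(\dot p_I-\dot p_{I_-})p_I\approx p_{I_-}\dot p_{I_+}p_I.
\]
Differentiating $p_{I_0}p_{I_+}=p_{I_+}$ gives the exact identity
\[
(\dot p_{I_+}-\dot p_{I_0})p_I=p_{I_0}\dot p_{I_+}p_I.
\]
Put $Q=p_{I_-}-p_{I_0}$, so that $\|Q\|\leq1$ and $Q=Qp_{I_0}$. Subtracting the last two formulas, we get
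\[
y_n\approx Q\,\dot p_{I_+}p_I .
\]
Next, Lemma~\ref{derivative} for the second decomposition gives $\dot p_{I_+}p_I\approx\dot p_{I_0}p_I+p_{I_0}\dot p_Kp_I$. Since $Q\dot p_{I_0}p_I=Qp_{I_0}\dot p_{I_0}p_{I_0}p_I=0$, we obtain
\[
y_n\approx Q\,\dot p_Kp_I=Qp_J\,\dot p_Kp_I .
\]
The equality holds because $p_I=p_Jp_I$, and because $p_J$ and $\dot p_K$ act on disjoint sets of factors. Finally, $Qp_J=p_{I_-}-p_{I_0}p_J$ has norm at most $C\theta^{n/2}$, by Lemma~\ref{decay} for the third decomposition. As $\|\dot p_K\|\leq Cn$, we conclude that $y_n\approx0$.
\end{proof}

\section{\textsc{The Main Result}}

\begin{thm}\label{main}
Let $e(t)$, $t\in[0,1]$, be a smooth path of projections on $\Hh\otimes\Hh$ with $c(e(t))<1/2$ for all $t$.
\begin{enumerate}
\item[(i)] There are degree-preserving unitaries $U^{s,t}:\F_{e(t)}\to\F_{e(s)}$, with $U^{r,s}U^{s,t}=U^{r,t}$, such that conjugation by $U^{s,t}$ is a $*$-isomorphism
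\[
\Gamma^{s,t}:\Tt_{e(t)}\longrightarrow\Tt_{e(s)}.
\]
It maps the compact operators onto the compact operators, and so induces a $*$-isomorphism $\Oo_{e(t)}\to\Oo_{e(s)}$. The functions $t\mapsto\Gamma^{0,t}(S_i(t))$ are Lipschitz in norm.
\item[(ii)] These isomorphisms are equivariant for the group of all $g\in\mathrm U(m)$ such that $g\otimes g$ commutes with every $e(t)$. In particular, they are gauge-equivariant.
\end{enumerate}
\end{thm}
\begin{proof}
Take $d_n$ and $U_n^{s,t}$ from Proposition~\ref{ladder}, and let $U^{s,t}$ be the restriction of $\bigoplus_nU_n^{s,t}$ to $\F_{e(t)}$. This is a cocycle of unitaries which intertwine the operators $\bigoplus_ng^{\otimes n}$ for $g$ as in (ii). Consider the row contraction $R(t)$ on $\F_{e(0)}$ with entries
\[
R_i(t)=(U^{t,0})^*S_i(t)U^{t,0}.
\]
It suffices to show that $R$ is Lipschitz and that the unital $C^*$-algebra generated by its entries does not depend on $t$.

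Write $U_n=U_n^{t,0}$, and let $\psi\in p_n(0)\Hh^{\otimes n}$ with $n\geq1$. By~\eqref{compress}, we have $R_i(t)^*\psi=U_{n-1}^*L_i^*U_n\psi$. On $\Hh^{\otimes n}$ we also have $D_{[1,n-1]}L_i^*=L_i^*D_{[2,n]}$. Therefore
\begin{equation}\label{ode1}
\frac d{dt}R_i(t)^*\psi=U_{n-1}^*L_i^*\big(D_{[1,n]}-D_{[2,n]}\big)U_n\psi=\sum_{k=2}^nU_{n-1}^*L_i^*d_{[1,k]}U_n\psi .
\end{equation}
In terms of matrix coefficients,
\[
L_i^*d_{[1,k]}=\sum_{|\alpha|=k-1,\ |\beta|=k}\langle d_k\xi_\beta,\xi_{i\alpha}\rangle\,L_\alpha L_\beta^*.
\]
The left side of~\eqref{ode1} lies in the fixed subspace $p_{n-1}(0)\Hh^{\otimes(n-1)}$, so applying $p_{n-1}(0)$ does not change it. On the right side we use $p_{n-1}(0)U_{n-1}^*=U_{n-1}^*p_{n-1}(t)$, followed by~\eqref{compress}. The result is
\begin{equation}\label{ode2}
\frac d{dt}R_i(t)^*\psi=\sum_{k\geq2}\ \sum_{|\alpha|=k-1,\ |\beta|=k}\langle d_k(t)\xi_\beta,\xi_{i\alpha}\rangle\,R_\alpha(t)R_\beta(t)^*\psi .
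\end{equation}
The terms with $k>n$ could be included because $R_\beta(t)^*\psi=0$ for them. For $n=0$, both sides of~\eqref{ode2} vanish.

The right side of~\eqref{ode2} is the $i$th entry of $\Phi_t(R(t))\psi$. By Proposition~\ref{ladder}(iii), we have $\sum_k2k\sup_t\|d_k(t)\|<\infty$. Lemma~\ref{lift2}, applied with the dense subspace of finite sums of homogeneous vectors, completes the proof.
\end{proof}

\begin{remark}
The condition $c<1/2$ cannot be weakened to $c\leq1/2$. For $m=2$, the projection onto $\mathbb C(\xi_1\otimes\xi_2-t\,\xi_2\otimes\xi_1)$ has overlap $t/(1+t^2)$. The algebra $\Oo_{e(0)}$ contains a non-unitary isometry, whereas $\Oo_{e(1)}\cong C(S^3)$ by~\cite{arv}.
\end{remark}

\begin{cor}\label{cuntz}
Let $m\geq3$. For every Temperley--Lieb vector $\zeta$, there are $\mathrm T$-equivariant isomorphisms $\Tt_\zeta\cong\Tt_{e^0}$ and $\Oo_\zeta\cong\Oo_A$. Consequently,
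\[
\Tt_\zeta\cong\mathcal E_{m-1},\qquad \Oo_\zeta\cong\Oo_{m-1}.
\]
\end{cor}
\begin{proof}
With $\zeta$ as in~\eqref{tl}, let $e(t)$ be the projection onto the line spanned by
\[
\zeta(t)=a_1\,\xi_1\otimes\xi_m+t\sum_{1<i<m}a_i\,\xi_i\otimes\xi_{i'}+t^2a_m\,\xi_m\otimes\xi_1 .
\]
This is a smooth path from $e^0$ to the projection onto $\mathbb C\zeta$, and $\mathrm T$ preserves each of these lines. For $t>0$, the vector $t^{-1}\zeta(t)$ is a Temperley--Lieb vector, so $c(e(t))\leq1/3$ by~\eqref{overlap}. Also $c(e^0)=0$. Apply Theorem~\ref{main} and Lemma~\ref{crystal}.
\end{proof}

\begin{cor}
Let $F\in\mathrm{GL}_m(\mathbb C)$, $m\geq3$, satisfy $F\bar F=\pm1$, and let $q+q^{-1}=\Tr F^*F$ with $0<q<1$.
\begin{enumerate}
\item[(i)] $\Bb(F)\cong\Oo_{m-1}$. In particular, $\Bb(F)$ is simple and purely infinite, and two such algebras are isomorphic exactly when the matrices have the same size.
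\item[(ii)] The von Neumann algebra $\pi_\omega(\Bb(F))''$ is an injective factor. It has type $\mathrm{III}_\lambda$ if the eigenvalues of $qF^*F$ generate the group $\lambda^{\mathbb Z}$ with $0<\lambda<1$, and type $\mathrm{III}_1$ otherwise.
\item[(iii)] The boundary algebra $\Bb(F)^{\mathbb T}$ is isomorphic to the simple AF algebra $\Oo_A^{\mathbb T}$, which depends only on $m$. The restriction of $\omega$ to it is a factor state. If $F$ is unitary, the resulting factor is the hyperfinite $\mathrm{II}_1$ factor.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{known}(iii) and Corollary~\ref{cuntz}, we may identify $\Bb(F)$ with $\Oo_A$, equivariantly for $\mathrm T$. Since $K_0(\Oo_{m-1})\cong\mathbb Z/(m-2)$, this gives (i). It also gives the first assertion of (iii).

By Lemma~\ref{modular} and equivariance, $\sigma$ becomes the group $w_i\mapsto\lambda_i^{\ii t}w_i$, where the numbers $\lambda_i<1$ are the eigenvalues of $qF^*F$. Every word $ii$ is allowed, so the group $G$ of Theorem~\ref{ckfacts}(iii) is the closed group generated by the $\lambda_i$. That theorem proves (ii).

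It remains to consider the restriction of $\omega$ to $\Oo_A^{\mathbb T}$, which is a KMS state for the restriction of $\sigma$. Let $\phi$ be any such state, and write $\lambda_\alpha=\lambda_{i_1}\cdots\lambda_{i_n}$ for $\alpha=i_1\cdots i_n$. On the $j$th summand of $\mathcal A_n$, the KMS condition forces
\[
\phi(w_\alpha w_jw_j^*w_\beta^*)=\delta_{\alpha\beta}\,\lambda_\alpha\,v_n(j)
\]
for some $v_n(j)\geq0$. The relation $w_jw_j^*=\sum_kA_{jk}w_jw_kw_k^*w_j^*$ gives $v_n=Nv_{n+1}$, where $N_{jk}=\lambda_jA_{jk}$. Thus each $v_n$ lies in $\bigcap_rN^r([0,\infty)^m)$. As $N$ is primitive, this intersection is the ray spanned by its Perron--Frobenius eigenvector. The normalization $\phi(1)=1$ then determines $v_0$, and hence every $v_n$.

The KMS state is therefore unique, hence extremal, hence a factor state. If $F$ is unitary, then all $\lambda_i$ equal $q$, so $\sigma$ is trivial on $\Oo_A^{\mathbb T}$ and the state is a trace. A factorial trace on a simple, unital, infinite-dimensional AF algebra generates the hyperfinite $\mathrm{II}_1$ factor.
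\end{proof}

\end{document}
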